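\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{informal}{``Theorem''}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title[Elliptic Systems with Gaussian Coefficients]{A Regularity Theory on All Scales for Elliptic Systems with Gaussian Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider linear elliptic systems in divergence form whose coefficients are a uniformly continuous function of a stationary Gaussian field. The field may be nowhere continuous, and its correlations need not decay. We prove that almost surely every weak solution belongs to $W^{1,p}$ for all $p<\infty$, and hence to $C^{0,\alpha}$ for all $\alpha<1$, up to the boundary of a half-space or a $C^1$ domain. Thus the singularities found by De~Giorgi and Meyers are absent on small scales as well as on large ones. We obtain quenched and annealed Calder\'on--Zygmund estimates, and bounds on all moments of the corrector gradient, with constants that are independent of the covariance. The main step shows that the coarse-grained coefficient rarely changes from scale to scale. To prove this, we reconstruct it from a very noisy observation of the field and apply Gaussian hypercontractivity.
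\end{abstract}

\maketitle

\section{Introduction}

For a uniformly elliptic system
\begin{align}\label{Eq}
-\nabla\cdot(a\nabla u)=\nabla\cdot F\quad\text{in }D,\qquad u=0\quad\text{on }\partial D
\end{align}
with bounded measurable coefficients, little more than the energy estimate is true. Even for $F=0$, the integrability exponent of $\nabla u$ may be barely larger than two \cite{Meyers}, and for $d\geq3$ the solution may be unbounded \cite{DeGiorgi}.

Random coefficient fields behave better on large scales. In the interior this was shown in \cite{MO,AS,AM,GNO}, and Fischer and Raithel \cite{FR} developed the corresponding $C^{1,\alpha}$ theory at the boundary of a half-space. To obtain moment bounds for $\nabla u$ itself, one usually imposes two hypotheses on the ensemble; see for instance \cite{JO,BFJR}. Correlations are assumed to decay at some rate, which controls the scales above a correlation length. The coefficients are assumed to be H\"older continuous, so that Schauder theory controls the scales below it. In this approach randomness plays no role on small scales. For general ensembles it cannot: copies of De~Giorgi's coefficient field placed at the isolated points of a Poisson process form a stationary field with finite range of dependence and with unbounded solutions.

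In the present work we show that for Gaussian ensembles both hypotheses can be dropped.

\begin{informal}
Let $a(x)=\Phi(g(x))$, where $g$ is any stationary Gaussian field and $\Phi$ is uniformly continuous. Then, almost surely, every weak solution of \eqref{Eq} with bounded $F$ is locally H\"older continuous in all of $\overline D$, with every exponent $\alpha<1$.
\end{informal}

The estimates behind this statement do not involve a correlation length. They are uniform over all covariance functions.

\begin{informal}
For $1<p<\infty$ and $1\leq r<r_1<\infty$ one has
\begin{align*}
\|\nabla u\|_{L^p(D;L^r(\Omega))}\leq C\|F\|_{L^p(D;L^{r_1}(\Omega))},
\end{align*}
and the homogenization corrector satisfies $\E|\nabla\phi|^p\leq C$. The constants depend on $g$ only through a bound on its variance.
\end{informal}

Our assumptions are as follows. We take $d\geq2$, functions $u$ with values in $\R^m$, and $\lambda\in(0,1)$.
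\begin{itemize}
\item[(A1)] $g:\R^d\to\R^n$ is a measurable, centered, stationary Gaussian field with continuous covariance and $\E|g(0)|^2\leq1$.
\item[(A2)] $a=\Phi(g)$, where $\Phi:\R^n\to\M$ is uniformly continuous and $\M$ is the set of linear maps $A$ on $\R^{m\times d}$ with
\begin{align*}
\xi\cdot A\xi\geq\lambda|\xi|^2\quad\text{and}\quad\xi\cdot A\xi\geq|A\xi|^2\qquad\text{for all }\xi.
\end{align*}
\item[(A3)] $D$ is $\R^d$, a half-space, or a bounded $C^1$ domain.
\end{itemize}
The set $\M$ is compact, convex, and invariant under transposition. Every bounded field satisfying the first inequality takes values in such a set after multiplication by a constant. By a \emph{coefficient field} we mean any measurable $\M$-valued function. No symmetry or ergodicity is required. Since $g(\cdot/\epsilon)$ again satisfies (A1), our bounds are automatically uniform in the homogenization parameter $\epsilon$. The following fields are covered.
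\begin{itemize}
\item Gaussian Fourier series with square-summable coefficients and arbitrary frequencies. Such a series may be unbounded in every open set \cite{Kahane}.
\item Fields whose correlations decay arbitrarily slowly, or not at all.
\item Superpositions $\sum_j\sigma_jh_j(x/r_j)$ of independent fields satisfying (A1), with $\sum_j\sigma_j^2\leq1$ and arbitrary lengths $r_j$.
\end{itemize}
In the last example it can happen that \emph{every} coefficient field, including De~Giorgi's, is a blow-up limit of $a$ in every open set (Proposition~\ref{Sharp}). The regularity we find is therefore not explained by the deterministic theory for coefficients of small mean oscillation \cite{CP,BW}.

Let us compare with earlier work. Uniform $W^{1,p}$ estimates in periodic homogenization are due to Avellaneda and Lin \cite{AL}. For random coefficients, large-scale quenched estimates were obtained by Armstrong and Daniel \cite{AD} and by Gloria, Neukamm, and Otto \cite{GNO}. Annealed Calder\'on--Zygmund estimates were introduced by Duerinckx and Otto \cite{DO}, given a different proof by Josien and Otto \cite{JO}, and extended to $C^1$ domains by Wang and Xu \cite{WX}. These are the results closest to ours. Their moment bounds rely on quantitative decorrelation, and they either concern local averages of $\nabla u$ or assume local smoothness. Niu and Zhuge \cite{NZ} proved uniform Calder\'on--Zygmund estimates for a fixed number of periodic scales without scale separation, which includes quasi-periodic coefficients. Shen, Xu, and Zhuge \cite{SXZ} treat infinitely many scales under conditions on their separation and amplitudes. Armstrong, Bou-Rabee, and Kuusi \cite{ABK} prove H\"older estimates for scalar equations in log-correlated media at weak disorder. Their fields have infinite variance and are not covered here.

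Our argument rests on a local measure of the homogenization error. For a bounded open set $U$, let $\Sol(U)$ be the space of $h\in L^2(U;\R^{m\times d})$ whose extension by zero is divergence-free. For a cube $P$, a slope $\xi$, a flux $\chi$, and $\bar a\in\M$, set
\begin{align*}
\nu_a(P;\xi,\chi)&:=\inf_{v\in H^1_0(P),\ h\in\Sol(P)}\fint_P|a(\xi+\nabla v)-\chi-h|^2\,dx,\\
\delta_a(P,\bar a)&:=\sup_{|\xi|=1}\nu_a(P;\xi,\bar a\xi)^{1/2}.
\end{align*}
Thus $\delta_a(P,\bar a)$ is small if there are approximate correctors supported in $P$ with effective coefficient $\bar a$. The quantity $\nu$ is a least-squares variant of the subadditive quantities of \cite{DM,AS,AM}.

We say that $a$ is \emph{$\eps$-close to $\bar a$ on} a cube $Q$ if $\delta_a(P,\bar a)\leq\eps$ for all cubes $P\subset Q$ with side length $\ell(P)>\eps\ell(Q)$. If this holds for some $\bar a\in\M$, we call $Q$ \emph{$\eps$-homogeneous}. Let $Q_k(x)$ be the cube with center $x$ and side $2^{-k}$. A pair of integers $k<l$ is an \emph{$\eps$-break} of $a$ at $x$ if there is no $\bar a\in\M$ to which $a$ is $\eps$-close on both $Q_k(x)$ and $Q_l(x)$. For an interval $I\subset\Z$, let $N_\eps(a,x;I)$ be the supremum of the lengths of chains
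\begin{align*}
k_1<l_1\leq k_2<l_2\leq\dots
\end{align*}
of $\eps$-breaks $(k_i,l_i)$ in $I$. We write $N_\eps(a,x):=N_\eps(a,x;\Z)$. This number counts how often, over all scales, homogenization fails or the effective coefficient changes.

{\bf Notation.} Cubes have sides parallel to the axes, and $tQ$ is the concentric dilate of $Q$. We write $\|f\|_{p,Q}:=(\fint_Q|f|^p)^{1/p}$ and $M_pf(x):=\sup_{Q\ni x}\|f\|_{p,Q}$. A \emph{solution in $Q$} is a function $u\in H^1(Q;\R^m)$ which vanishes outside $D$ and satisfies the equation in \eqref{Eq} in $Q\cap D$. If $F=0$, we call it \emph{$a$-harmonic in $Q$ relative to $D$}. The \emph{data} are $d,m,n,\lambda$, the modulus of continuity of $\Phi$, and, where it occurs, $D$. All constants may depend on the data, and ``$\lesssim$'' hides a constant depending only on the data and the exponents involved. No constant depends on the covariance of $g$.

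\section{Main Results}

Our first theorem says that a Gaussian medium has very few breaks.

\begin{theorem}\label{Breaks}
Assume (A1) and (A2). For all $\eps\in(0,1)$, $A<\infty$, and $x\in\R^d$,
\begin{align*}
\E\exp\big(A\,N_\eps(a,x)\big)\leq C(\eps,A).
\end{align*}
\end{theorem}

Every stationary field satisfies such a bound for some small $A$. The point is that here $A$ is arbitrary. We will show by a deterministic argument that each break costs a fixed factor in the $L^p$ estimates. This leads to our second theorem.

\begin{theorem}\label{Reg}
Assume (A1)--(A3).
\begin{itemize}
\item[i)] Let $2\leq p<q<\infty$. For every cube $Q$ there is a random variable $\mathcal C_Q$, with $\E\,\mathcal C_Q^r\leq C(p,q,r)$ for all $r<\infty$, such that every solution in $3Q$ satisfies
\begin{align}\label{Quenched}
\|\nabla u\|_{p,Q}\leq\mathcal C_Q\big(\|\nabla u\|_{2,3Q}+\|F\|_{q,3Q}\big).
\end{align}
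\item[ii)] Let $1<p<\infty$ and $1\leq r<r_1<\infty$. Let $F$ be a random field, possibly depending on $a$, which almost surely lies in $L^2(D)$. Then the finite-energy solution of \eqref{Eq} satisfies
\begin{align}\label{Annealed}
\bigg(\int_D\big(\E|\nabla u|^r\big)^{p/r}dx\bigg)^{1/p}\leq C(p,r,r_1)\bigg(\int_D\big(\E|F|^{r_1}\big)^{p/r_1}dx\bigg)^{1/p}.
\end{align}
\end{itemize}
\end{theorem}

\begin{corollary}\label{Cor}
Assume (A1)--(A3). Almost surely, every solution in any open cube $Q$ with bounded $F$ belongs to $C^{0,\alpha}_{loc}(Q)$ for all $\alpha<1$. Moreover, the stationary gradient of the whole-space corrector, defined by $-\nabla\cdot a(\xi+\nabla\phi_\xi)=0$, satisfies
\begin{align*}
\E|\nabla\phi_\xi|^p\leq C(p)|\xi|^p\qquad\text{for all }p<\infty.
\end{align*}
\end{corollary}

The restriction $p<q$ in \eqref{Quenched} cannot be removed.

\begin{proposition}\label{Sharp}
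There are $g$ and $\Phi$ satisfying (A1) and (A2) for which the following holds almost surely. For every nonempty open set $O$ and every coefficient field $b$, there exist $x_j\in O$ and $r_j\to0$ with $a(x_j+r_j\,\cdot)\to b$ in $L^1_{loc}(\R^d)$. In particular, for $D=\R^d$ and large $p=q$, the estimate \eqref{Quenched} holds with no finite constant.
\end{proposition}

\subsection{Strategy for the proof of Theorem \ref{Breaks}}

Let $\tilde g$ be an independent copy of a centered Gaussian element $g$, and let $\tilde\E$ be the expectation in $\tilde g$. For $q\geq2$, the element $Z:=(1+q)^{-1/2}(g+\sqrt q\,\tilde g)$ has the law of $g$. Nelson's hypercontractivity theorem \cite{Nelson,Bogachev} states that
\begin{align}\label{Hyper}
\big(\E|\tilde\E\,\mathcal F(Z)|^q\big)^{1/q}\leq\big(\E|\mathcal F(Z)|^2\big)^{1/2}
\end{align}
for measurable $\mathcal F$. So a small exponential moment for a function of $Z$ becomes a large one after averaging over $\tilde g$. To use this, we must detect the breaks of $\Phi(g)$ from $g+\sqrt q\,\tilde g$, where the noise is much stronger than the signal.

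\step{Step 1: A small exponential moment for arbitrary stationary fields.}
The starting point is deterministic.

\begin{lemma}\label{Pack}
Let $\eps\in(0,1)$. For every coefficient field and every cube $Q$, the dyadic subcubes $R$ of $Q$ which are not $\eps$-homogeneous satisfy $\sum_R|R|\leq C_0(\eps)|Q|$.
\end{lemma}

In the next lemma the field may change from one range of scales to another. It is important that $c$ does not depend on the number of ranges.

\begin{lemma}\label{JN}
For $\eps\in(0,1)$ there is $c=c(\eps)>0$ with the following property. If $b_1,\dots,b_S$ are jointly stationary coefficient fields and $I_1,\dots,I_S\subset\Z$ are disjoint finite intervals, then
\begin{align*}
\E\exp\Big(c\sum_{i=1}^SN_\eps(b_i,0;I_i)\Big)\leq2^S.
\end{align*}
\end{lemma}

\step{Step 2: Coarse-graining preserves breaks.}
We may replace $a$ by its local effective coefficients on a fine grid, even if a few of them are wrong.

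\begin{lemma}\label{Transfer}
For $\eps\in(0,1)$ there is $\eta\in(0,\eps)$ with the following property. Let $Q$ be a cube and let $a,b$ be coefficient fields, where $b$ equals a constant $b_R$ on each cube $R$ of a grid of mesh at most $\eta\ell(Q)$. Suppose that the grid cubes $R\subset Q$ on which $a$ is not $\eta$-close to $b_R$ have total volume at most $\eta|Q|$. If $b$ is $\eta$-close to $\bar a$ on $Q$, then $a$ is $\eps$-close to $\bar a$ on $Q$.
\end{lemma}

\step{Step 3: Reconstruction from a noisy observation.}
For a cube $R$, let $w_\xi\in\xi x+H^1_0(R)$ solve $\nabla\cdot(a\nabla w_\xi)=0$, and define
\begin{align*}
\A(a,R)\xi:=\fint_Ra\nabla w_\xi\,dx.
\end{align*}
This matrix can be recovered from strong noise, provided that the spectrum of the noise is spread out. By the \emph{spectral measure} of a field we mean the trace of its matrix-valued spectral measure. Under (A1) it is symmetric and has mass at most one.

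\begin{lemma}\label{Estimator}
For $K\geq1$ and $\gamma>0$ there is $L_0=L_0(K,\gamma)$ with the following property. Let $R$ be a cube of side $2^{-k}$. Let $h$ be a field satisfying (A1) whose spectral measure gives mass at most $\vartheta$ to every dyadic cube of side $2^k$. Then there is a deterministic matrix-valued map $\hat\A_R$ on $L^2(R;\R^n)$, covariant under translations of $R$, such that for all deterministic $f,f'$
\begin{align}
|\hat\A_R(f)-\hat\A_R(f')|&\leq L_0\|f-f'\|_{2,R},\label{Lip}\\
\E\big|\hat\A_R(f+Kh)-\A(\Phi(f),R)\big|&\leq\gamma+L_0\sqrt\vartheta.\label{Err}
\end{align}
\end{lemma}

The estimate holds for \emph{every} signal $f$. This is essential, since Theorem~\ref{Breaks} concerns very unlikely realizations of $g$.

\step{Step 4: Splitting the spectrum and applying hypercontractivity.}
In general the spectrum is not spread out. However, the scales can be divided into boundedly many ranges, on each of which it is spread out apart from boundedly many sharp peaks. Below, $\dist_\infty$ is the distance in the maximum norm.

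\begin{lemma}\label{Spectrum}
Let $\mu$ be a measure on $\R^d$ of mass at most one, let $\vartheta\in(0,1)$, and let $\mathcal K\subset\Z$ be a finite interval. There are a set $\Xi=-\Xi\subset\R^d$ with $1\leq\#\Xi\leq3/\vartheta$ and a partition of $\mathcal K$ into at most $2/\vartheta$ intervals $I=[k_-,k_+]$ such that the sets $H_I:=\{\dist_\infty(\cdot,\Xi)\leq2^{k_-}\}$ satisfy $\mu(\square\setminus H_I)\leq\vartheta$ for every dyadic cube $\square$ of side at most $2^{k_+}$.
\end{lemma}

The peaks contribute approximately a trigonometric polynomial with boundedly many amplitudes. These can be guessed at a polynomial cost, and \eqref{Hyper} then yields the theorem.

\section{Counting the Breaks}

We use two classical facts. The first is Meyers' estimate \cite{Meyers,GM}. There is $p_0>2$ such that, if $U$ is a cube or the intersection of a cube with $D$, and $z\in H^1_0(U)$ solves $-\nabla\cdot(a\nabla z)=\nabla\cdot F$, then $\|\nabla z\|_{L^{p_0}(U)}\lesssim\|F\|_{L^{p_0}(U)}$. The second is $H$-compactness \cite{MT}, whose proof applies equally to systems. Every sequence of coefficient fields on a cube has a subsequence which $H$-converges to a coefficient field. On every subcube, the solutions of Dirichlet problems with fixed data then converge weakly, together with their fluxes.

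\begin{lemma}\label{Nu}
Let $a$ be a coefficient field and $P$ a cube.
\begin{itemize}
\item[a)] $\nu_a(P;\cdot,\cdot)$ is a quadratic form, and $\nu_a(P;\xi,\chi)\leq\|a\xi-\chi\|_{2,P}^2$. The infimum is attained, with $\|\nabla v\|_{2,P}\lesssim|\xi|+|\chi|$.
\item[b)] For finitely many disjoint cubes $P_i\subset P$,
\begin{align*}
|P|\,\nu_a(P;\xi,\chi)\leq\sum_i|P_i|\,\nu_a(P_i;\xi,\chi)+\int_{P\setminus\bigcup_iP_i}|a\xi-\chi|^2\,dx.
\end{align*}
\item[c)] There is $h\in\Sol(P)$ with
\begin{align*}
|\A(a,P)\xi-\chi|\leq\|a\nabla w_\xi-\chi-h\|_{2,P}\lesssim\nu_a(P;\xi,\chi)^{1/2}.
\end{align*}
\item[d)] $|\delta_a(P,\bar a)-\delta_a(P,\bar a')|\leq|\bar a-\bar a'|\lesssim\delta_a(P,\bar a)+\delta_a(P,\bar a')$.
\end{itemize}
\end{lemma}

\begin{proof}
The quantity $\nu$ is the squared distance of $a\xi-\chi$ from a subspace, and b) follows by extending competitors by zero. Given $v$ and $h$, put $\varrho:=a(\xi+\nabla v)-\chi-h$ and $z:=\xi x+v-w_\xi\in H^1_0(P)$. Then $\int_P\nabla z\cdot a\nabla z=\int_P\nabla z\cdot\varrho$, so $\lambda\|\nabla z\|_{2,P}\leq\|\varrho\|_{2,P}$. Hence minimizing sequences are bounded, and a) follows. Since $a\nabla w_\xi-\chi-h=\varrho-a\nabla z$ and $h$ has mean zero, we get c). The two inequalities in d) follow from a) and c).
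\end{proof}

By b), closeness may be tested on cubes with rational vertices, so $N_\eps$ is measurable. We also note that for $Q'\subset Q$ with $\ell(Q)\leq\kappa\ell(Q')$,
\begin{align}\label{Restrict}
\text{$\eps$-close to $\bar a$ on $Q$}\quad\Longrightarrow\quad\text{$\kappa\eps$-close to $\bar a$ on $Q'$}.
\end{align}
The next lemma is a two-scale expansion with local correctors.

\begin{lemma}\label{Patch}
Let $\mathcal P$ be a finite family of disjoint cubes in a bounded open set $U$. Let $a,b$ be coefficient fields such that, on each $P\in\mathcal P$, $b$ is a constant $b_P$ with $\delta_a(P,b_P)\leq\eta$. For $w\in H^1(U)$ put $Y:=\sum_P1_P\fint_P\nabla w$. Then there are $v\in H^1_0(U)$ and $h\in\Sol(U)$ with $\|\nabla v\|_{2,P}\lesssim\|\nabla w\|_{2,P}$ for $P\in\mathcal P$, with $v=0$ outside these cubes, and with
\begin{align*}
\|a\nabla(w+v)-b\nabla w-h\|_{L^2(U)}\leq\eta\|\nabla w\|_{L^2(U)}+2\|\nabla w-Y\|_{L^2(U)}.
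\end{align*}
\end{lemma}

\begin{proof}
On each $P$ take the minimizers for $\nu_a(P;Y,b_PY)$, and write the expression on the left as $[a(Y+\nabla v)-bY-h]+(a-b)(\nabla w-Y)$.
\end{proof}

We will bound $\nabla w-Y$ as follows. Suppose that $w$ solves a homogeneous constant-coefficient system in $V\subset U$ and that the cubes have side at most $\ell$. By the Poincar\'e and Caccioppoli inequalities,
\begin{align}\label{Inner}
\sum_{P\subset V,\ \dist(P,\partial V)\geq\rho}\int_P|\nabla w-Y|^2\,dx\lesssim\frac{\ell^2}{\rho^2}\int_V|\nabla w|^2\,dx.
\end{align}
If $E$ consists of some of the cubes and of the uncovered part of $U$, then
\begin{align}\label{Outer}
\|\nabla w-Y\|_{L^2(E)}\leq\|\nabla w\|_{L^2(E)}\leq|E|^{1/2-1/p_0}\|\nabla w\|_{L^{p_0}(U)}.
\end{align}

\subsection{Step 1 -- Estimates for arbitrary coefficient fields}

Let $x$ be uniformly distributed in a cube, let $D_k$ be the successive dyadic subcubes containing $x$, and let $\mathcal G_k$ be the filtration they generate. By Lemma~\ref{Nu}, $X_k:=\nu_a(D_k;\xi,\chi)$ is a bounded nonnegative submartingale. For bounded stopping times $\tau\leq\tau'$ we therefore have
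\begin{align*}
\E[(X_{\tau'}-X_\tau)^2\,|\,\mathcal G_\tau]\leq\E[X_{\tau'}^2-X_\tau^2\,|\,\mathcal G_\tau].
\end{align*}
A quadratic form is determined by finitely many of its values. Writing $\nu(P)$ for the form $\nu_a(P;\cdot,\cdot)$, we obtain for bounded stopping times $\tau_0\leq\tau_1\leq\dots$
\begin{align}\label{Square}
\E\Big[\sum_i|\nu(D_{\tau_{i+1}})-\nu(D_{\tau_i})|^2\,\Big|\,\mathcal G_{\tau_0}\Big]\lesssim1.
\end{align}

\begin{proof}[Proof of Lemma \ref{Pack}]
Let $o_J(R)$ be the maximum of $|\nu(R')-\nu(R)|$ over the dyadic cubes $R'\subset R$ with $\ell(R')\geq2^{-J}\ell(R)$. By \eqref{Square}, $\sum_R|R|\,o_J(R)^2\leq C(J)|Q|$. It thus suffices to find $J=J(\eps)$ such that $o_J(R)\leq1/J$ implies that $R$ is $\eps$-homogeneous.

If there is no such $J$, we find coefficient fields $a_j$ on the unit cube $R$ with $o_j(R)\leq1/j$ for which $R$ is not $\eps$-homogeneous. Along a subsequence, $a_j$ $H$-converges to some $a$, and $\nu_{a_j}(P)$ converges to the same form $\nu_\infty$ for all dyadic $P\subset R$. We claim that for every cube $P\subset R$
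\begin{align}\label{Limsup}
\limsup_{j\to\infty}\nu_{a_j}(P;\xi,\chi)\leq\|a\xi-\chi\|_{2,P}^2.
\end{align}
Indeed, choose $w_j\in\xi x+H^1_0(P)$ such that $h_j:=a_j\nabla w_j-a\xi$ is divergence-free in $P$. Then $h_j\rightharpoonup0$, and $h_j$ is bounded in $L^{p_0}(P)$. Let $\nabla z_j$ be the orthogonal projection of $h_j$ onto $\nabla H^1(P)$. The functions $z_j$ are harmonic and $\nabla z_j\rightharpoonup0$, so $\nabla z_j\to0$ locally uniformly. Together with the $L^{p_0}$ bound, this gives $\int_P|\nabla z_j|^2=\int_Ph_j\cdot\nabla z_j\to0$. The competitors $w_j-\xi x$ and $h_j-\nabla z_j\in\Sol(P)$ now give \eqref{Limsup}.

Since $\A(a_j,P)\to\A(a,P)$, Lemma~\ref{Nu}\,c) and \eqref{Limsup} yield
\begin{align*}
|\A(a,P)\xi-\chi|^2\lesssim\nu_\infty(\xi,\chi)\leq\|a\xi-\chi\|_{2,P'}^2
\end{align*}
for all dyadic $P,P'\subset R$. Let $P$ and $P'$ shrink to Lebesgue points $y$ and $y'$ of $a$, and take $\chi=a(y')\xi$. By Lemma~\ref{Nu}\,a) and c), $\A(a,P)\to a(y)$. Hence $a(y)=a(y')$, and $a$ is a constant $\bar a\in\M$.

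Now \eqref{Limsup} shows that $\delta_{a_j}(P,\bar a)\to0$ for every cube $P\subset R$. The cubes of side larger than $\eps$ can be approximated from inside, to any given accuracy, by finitely many cubes. By Lemma~\ref{Nu}\,b) the convergence is uniform over them. So $R$ is $\eps$-homogeneous for large $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{JN}]
Fix $s\in\mathbb N$ with $(1-2^{-s})^d\geq3/4$. Let $x$ be independent of the fields and uniform in a sufficiently large dyadic cube. Index the dyadic cubes $D_k\ni x$ so that $\ell(D_k)=2^{s-k}$. Then $Q_k(x)\subset D_k$ with probability at least $3/4$.

Consider one realization of one field $b$, and one interval $I$. Suppose that $D_k$ and $D_l$ are $t$-homogeneous, with constants $\bar a$ and $\bar a'$, and that $|\nu(D_k)-\nu(D_l)|\leq t^2$. Then $\delta_b(D_l,\bar a)\lesssim t$. By Lemma~\ref{Nu}\,d), $|\bar a-\bar a'|\lesssim t$, and $b$ is $Ct$-close to $\bar a$ on both cubes. Take $t:=2^{-s}\eps/C$. By \eqref{Restrict}, any chain of $\eps$-breaks $(k,l)$ at $x$ with $Q_k(x)\subset D_k$ and $Q_l(x)\subset D_l$ has length at most
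\begin{align*}
N^*:=2\,\#\{k\in I:D_k\text{ is not $t$-homogeneous}\}+\#\{i\geq1:\tau_i\in I\}.
\end{align*}
Here $\tau_0:=\min I$, and $\tau_{i+1}$ is the first $k>\tau_i$ with $|\nu(D_k)-\nu(D_{\tau_i})|>t^2/2$. We have used that $(k,l]$ contains some $\tau_i$ whenever $|\nu(D_k)-\nu(D_l)|>t^2$.

Both terms in $N^*$ count increasing sequences of stopping times. By Lemma~\ref{Pack} and \eqref{Square}, after any stopping time the conditional expectation of the number of remaining terms is at most some integer $C(t)$. So each block of $2C(t)$ further terms occurs with conditional probability at most $1/2$. Hence $\E_x[e^{2cN^*}\,|\,\mathcal G_{\min I}]\leq2$ for some $c=c(\eps)>0$. Since $N^*$ is $\mathcal G_{\max I}$-measurable, successive conditioning gives $\E_x\exp(2c\sum_iN_i^*)\leq2^S$, where $N_i^*$ belongs to $(b_i,I_i)$.

By stationarity, the shifted fields $(b_i(x+\cdot))_i$ are independent of $x$ and have the law of $(b_i)_i$. Condition on them and select longest chains of their breaks at the origin. Each break satisfies both inclusions with probability at least $1/2$. Thus $\sum_iN_\eps(b_i,x;I_i)$ is at most twice the conditional expectation of $\sum_iN^*_i$, and Jensen's inequality concludes the proof.
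\end{proof}

\subsection{Step 2 -- Coarse-graining}

\begin{proof}[Proof of Lemma \ref{Transfer}]
Let $P\subset Q$ with $\ell(P)>\eps\ell(Q)$, and let $|\xi|=1$. By scaling we may assume $|P|=1$. Let $w\in\xi x+H^1_0(P)$ solve $\nabla\cdot(b\nabla w)=0$. Then $\|\nabla w\|_{p_0,P}\lesssim1$, and Lemma~\ref{Nu}\,c) provides $h_0\in\Sol(P)$ with $\|b\nabla w-\bar a\xi-h_0\|_{2,P}\lesssim\eta$.

Subdivide each grid cube $R\subset P$ on which $a$ is $\eta$-close to $b_R$ into equal cubes of side in $(\eta\ell(R),2\eta\ell(R)]$. Apply Lemma~\ref{Patch} with $U=P$ and this family. We use \eqref{Inner} with $V=R$ and $\rho=\eta^{1/2}\ell(R)$, and we use \eqref{Outer} on the remaining set, which has measure at most $C(\eta^{1/2}+\eta\eps^{-d})$. The competitors $w+v-\xi x$ and $h_0+h$ give
\begin{align*}
\nu_a(P;\xi,\bar a\xi)^{1/2}\lesssim\eta^{1/2}+(\eta^{1/2}+\eta\eps^{-d})^{1/2-1/p_0}.
\end{align*}
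For small $\eta$, the left-hand side is therefore at most $\eps$.
\end{proof}

\subsection{Step 3 -- Reconstruction of the coarse-grained coefficient}

We approximate $\A(\Phi(f),R)$ by an entire functional of $f$ and use an unbiased estimator for the latter. This device comes from the statistical estimation of nonsmooth functionals; see Lepski, Nemirovski, and Spokoiny \cite{LNS}, and also \cite{ZL}.

\begin{proof}[Proof of Lemma \ref{Estimator}]
By scaling, let $R$ have side one. Let $\Pi$ be the orthogonal projection of $L^2(R)$ onto $\nabla H^1_0(R)$. By odd reflection and the Calder\'on--Zygmund theorem on the torus, $\Pi$ is bounded on $L^p(R)$ for $1<p<\infty$. For a coefficient field $a$, the field $\beta:=\mathrm{Id}-a$ satisfies $|\beta\xi|^2\leq(1-\lambda)|\xi|^2$, and $\nabla w_\xi=\xi+\Pi\beta\nabla w_\xi$. Therefore
\begin{align}\label{Neumann}
\A(a,R)\xi=\xi-\sum_{j\geq0}\fint_R\beta(\Pi\beta)^j\xi\,dx,
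\end{align}
and the series converges geometrically.

Let $\psi$ be the convolution of $\mathrm{Id}-\Phi$ with a real Schwartz kernel of integral one whose Fourier transform has compact support. By concentrating the kernel we can make $\psi$ uniformly as close to $\mathrm{Id}-\Phi$ as we wish. The function $\psi$ extends to an entire function on $\mathbb C^n$ with
\begin{align*}
|\psi(y+iw)|+|\nabla\psi(y+iw)|\leq Ce^{C|w|}.
\end{align*}
For $f:R\to\mathbb C^n$ with $e^{|\operatorname{Im}f|}\in\bigcap_{p<\infty}L^p(R)$, define $\Lambda(f)$ by the right-hand side of \eqref{Neumann}, with $\beta=\psi(f)$ and with the sum restricted to $j\leq j_0$. Choosing first $j_0$ and then $\psi$, we ensure that
\begin{align*}
|\Lambda(f)-\A(\Phi(f),R)|\leq\gamma\qquad\text{for all real }f.
\end{align*}
With an independent copy $h'$ of $h$, we set
\begin{align*}
\hat\A_R(f):=\operatorname{Re}\,\E'\Lambda(f+iKh').
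\end{align*}
This map is translation covariant because $h'$ is stationary.

The $j$th term of $\Lambda$ is multilinear in $j+1$ copies of $\psi(f)$. We change one copy at a time, measuring the difference in $L^{3/2}$ and the other copies in $L^{3j}$. H\"older's inequality and the bounds on $\Pi$ give, for real $f,f',w$,
\begin{align*}
|\Lambda(f+iw)-\Lambda(f'+iw)|\leq C\|f-f'\|_{2,R}\fint_Re^{C|w|}\,dx,\qquad C=C(\gamma).
\end{align*}
Since $h'(x)$ is Gaussian with variance at most one, \eqref{Lip} follows.

For fixed real $f$, the function $z\mapsto\Lambda(f+zK(h+ih'))$ is almost surely entire. On the unit disk it is bounded by $C\fint_Re^{CK(|h|+|h'|)}$, which is integrable. The law of $h+ih'$ is invariant under multiplication by $e^{i\theta}$. The mean value property on the unit circle therefore gives
\begin{align*}
\E\,\hat\A_R(f+Kh)=\Lambda(f).
\end{align*}

It remains to bound the variance. Let $\mu_h$ be the spectral measure of $h$ and let $\varphi\in L^2(R;\R^n)$. We may assume that $R$ contains the origin. Summing over the unit dyadic cubes $\square$ and using the Sobolev embedding in each of them, we find
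\begin{align*}
\E\Big|\int_R\varphi\cdot h\,dx\Big|^2\leq\int|\hat\varphi|^2\,d\mu_h\leq\vartheta\sum_\square\sup_\square|\hat\varphi|^2\lesssim\vartheta\|\hat\varphi\|_{H^d(\R^d)}^2\lesssim\vartheta\|\varphi\|_{2,R}^2.
\end{align*}
So the covariance operator of $h$ on $L^2(R)$ has norm at most $C\vartheta$. By \eqref{Lip} and the Gaussian Poincar\'e inequality \cite{Bogachev}, the variance of $\hat\A_R(f+Kh)$ is at most $C(K,\gamma)\vartheta$. This proves \eqref{Err} after enlarging $L_0$.
\end{proof}

\subsection{Step 4 -- Splitting the spectrum and conclusion}

\begin{proof}[Proof of Lemma \ref{Spectrum}]
Call a half-open dyadic cube heavy if its mass exceeds $\vartheta$. Take a family of disjoint heavy cubes of the largest possible cardinality, which is at most $1/\vartheta$. The heavy subcubes of any member are nested, since otherwise the family could be enlarged. We choose a point common to their closures. Let $\Xi$ consist of these points, their negatives, and the origin. Every heavy cube contains or is contained in a member of the family, so its closure meets $\Xi$.

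The function $V(k):=\mu\{\dist_\infty(\cdot,\Xi)\leq2^k\}$ is nondecreasing. Partition $\mathcal K$ according to the value of $\lfloor V(k)/\vartheta\rfloor$. A heavy cube $\square$ of side at most $2^{k_+}$ lies in $\{\dist_\infty(\cdot,\Xi)\leq2^{k_+}\}$. Hence $\mu(\square\setminus H_I)\leq V(k_+)-V(k_-)\leq\vartheta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Breaks}]
By stationarity and monotone convergence, it suffices to treat $N:=N_\eps(a,0;\mathcal K)$ with a bound independent of the finite interval $\mathcal K$. We write $Q_k:=Q_k(0)$.

\step{Part 1: Choice of the parameters.}
Let $\eta$ be given by Lemma~\ref{Transfer}, and let $c=c(\eta)$ be given by Lemma~\ref{JN}. Put $q:=\max\{2,8A/c\}$ and $K:=\sqrt q$. Let $\pi_\M$ be the nearest-point projection onto $\M$. By Lemma~\ref{Nu}\,c) and d) there is $t=t(\eta)\in(0,\eta)$ such that
\begin{align}\label{Decode}
\begin{gathered}
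\text{if $R$ is $t$-homogeneous and $|B-\A(a,R)|\leq t$,}\\
\text{then $a$ is $\eta$-close to $\pi_\M B$ on $R$.}
\end{gathered}
\end{align}
Choose $L\in\mathbb N$ with $2^{-L}\leq\eta$ and $C_0(t)/L\leq\eta/8$. Put $\gamma:=t\eta/24$ and take $L_0=L_0(K,\gamma)$ from Lemma~\ref{Estimator}. Finally choose $\vartheta,\kappa\in(0,1)$ with $L_0\sqrt\vartheta\leq\gamma$ and $2L_0\kappa\leq\gamma$. All of these, and the constants $C$ below, depend only on $\eps$, $A$, and the data.

\step{Part 2: The peaks of the spectrum.}
Apply Lemma~\ref{Spectrum} to the spectral measure of $g$, and use the spectral representation $g(x)=\int e^{i\zeta\cdot x}\hat g(d\zeta)$. For each interval $I=[k_-,k_+]$ write $g=g_I^\flat+g_I^\sharp$, where $g_I^\flat$ is the integral over $H_I$. Both fields are real, since $H_I$ is symmetric, and both satisfy (A1). Partition $H_I$ into Borel sets $H_{I,\omega}\subset\{|\zeta-\omega|_\infty\leq2^{k_-}\}$ with $\omega\in\Xi$. Then
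\begin{align*}
g_I^\flat(x)=\sum_{\omega\in\Xi}e^{i\omega\cdot x}G_{I,\omega}(x),\qquad G_{I,\omega}(x):=\int_{H_{I,\omega}}e^{i(\zeta-\omega)\cdot x}\hat g(d\zeta).
\end{align*}
The fields $G_{I,\omega}$ are smooth and Gaussian, with $\E|\nabla^jG_{I,\omega}|^2\leq d^j4^{jk_-}$. Collect the amplitudes in the vector $\sigma^*:=(G_{I,\omega}(0))_{I,\omega}\in\mathbb C^J$, where $J\leq6n/\vartheta^2$. By the Sobolev embedding, the random variable
\begin{align*}
X:=1+|\sigma^*|+\sum_{I,\omega}2^{-k_-}\sup_{Q_{k_-}}|\nabla G_{I,\omega}|
\end{align*}
satisfies $\E X^r\leq C(r,\vartheta)$ for all $r<\infty$.

Let $k_0$ be the least integer with $\sqrt d\,2^{-k_0}X\leq\kappa$, so that $1\leq2^{k_0}\leq CX$. Let $\mathcal B\subset\mathbb C^J$ be the ball of radius $\kappa/J$ around $\sigma^*$. For $\sigma\in\mathbb C^J$ put $p_I^\sigma(x):=\operatorname{Re}\sum_\omega\sigma_{I,\omega}e^{i\omega\cdot x}$. Then
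\begin{align}\label{Peaks}
|g_I^\flat-p_I^\sigma|\leq2\kappa\quad\text{on }Q_{k_-+k_0},\qquad\text{for all }\sigma\in\mathcal B.
\end{align}

\step{Part 3: The reconstructed fields inherit the breaks.}
Let $\mathbf g:=(g_I^\sharp)_I$. We introduce three further random objects, independent of each other and of $g$:
\begin{itemize}
\item a copy $\tilde{\mathbf g}=(\tilde g_I^\sharp)_I$ of $\mathbf g$;
\item an integer $j$, uniform in $\{1,\dots,L\}$;
\item a shift $z$, uniform in a cube of side $2^{L-\min\mathcal K}$.
\end{itemize}
Let $\E^*$ denote the expectation in these three. For each $I$, consider the dyadic grid of mesh $2^{j-k_+}$, shifted by $z$. On each of its cubes $R$ define
\begin{align*}
b_I^\sigma:=\pi_\M\hat\A_R\big(p_I^\sigma+g_I^\sharp+K\tilde g_I^\sharp\big).
\end{align*}
Here $\hat\A_R$ is the map of Lemma~\ref{Estimator} for the noise $\tilde g_I^\sharp$, which is admissible by Lemma~\ref{Spectrum}. Set $\Psi^\sigma:=\sum_IN_\eta(b_I^\sigma,0;I)$.

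Fix a realization of $g$, a vector $\sigma\in\mathcal B$, and a scale $k\in I^\circ:=[k_-+k_0,k_+-2L]$. The mesh of the grid is at most $\eta\ell(Q_k)$. For a grid cube $R\subset Q_k$, we combine \eqref{Lip}, \eqref{Peaks}, and \eqref{Err} with $f=g$ to obtain
\begin{align*}
\tilde\E\big|\hat\A_R(p_I^\sigma+g_I^\sharp+K\tilde g_I^\sharp)-\A(a,R)\big|\leq3\gamma=t\eta/8.
\end{align*}
So this error exceeds $t$ with probability at most $\eta/8$. Next apply Lemma~\ref{Pack} in the maximal shifted dyadic cubes contained in $Q_k$. On average over $j$, the grid cubes $R\subset Q_k$ which are not $t$-homogeneous have total volume at most $C_0(t)|Q_k|/L\leq\eta|Q_k|/8$. By \eqref{Decode} and Markov's inequality, the pair $(a,b_I^\sigma)$ satisfies the hypothesis of Lemma~\ref{Transfer} on $Q_k$ with probability at least $3/4$. Consequently, each $\eps$-break of $a$ with both ends in $I^\circ$ is an $\eta$-break of $b_I^\sigma$ with probability at least $1/2$.

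At most $\frac2\vartheta(k_0+2L)$ elements of $\mathcal K$ lie in none of the intervals $I^\circ$. For every break $(k,l)$ not contained in a single $I^\circ$, the interval $[k,l]$ contains one of these elements. Each element lies in at most two such intervals of a chain. Hence
\begin{align}\label{Key}
N\leq\frac4\vartheta(k_0+2L)+2\,\E^*\Psi^\sigma\qquad\text{for all }\sigma\in\mathcal B.
\end{align}

\step{Part 4: Hypercontractivity.}
Let $\varpi$ be the probability measure on $\mathbb C^J$ with density proportional to $(1+|\sigma|)^{-2J-1}$. The variable $\Psi^\sigma$ depends on $\mathbf g$ and $\tilde{\mathbf g}$ only through $Z:=(1+q)^{-1/2}(\mathbf g+\sqrt q\,\tilde{\mathbf g})$. We may thus define
\begin{align*}
\mathcal F(Z):=\int\E_{j,z}\,e^{c\Psi^\sigma/2}\,\varpi(d\sigma).
\end{align*}
A translation of the polynomials $p_I^\sigma$ corresponds to a unitary transformation of $\sigma$, which preserves $\varpi$. If $\sigma$ is sampled independently from $\varpi$, the fields $(b_I^\sigma)_I$ are therefore jointly stationary. Lemma~\ref{JN} gives $\E\,\mathcal F(Z)^2\leq2^{2/\vartheta}$.

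On $\mathcal B$, the density of $\varpi$ is at least $X^{-2J-1}/C$. We exponentiate \eqref{Key}, use Jensen's inequality, and average over $\sigma\in\mathcal B$. This yields
\begin{align*}
e^{cN/4}\leq CX^C\fint_{\mathcal B}\E^*e^{c\Psi^\sigma/2}\,d\sigma\leq CX^C\,\tilde\E\,\mathcal F(Z).
\end{align*}
Raise this to the power $q/2$. By the Cauchy--Schwarz inequality and \eqref{Hyper}, applied to $\mathbf g$,
\begin{align*}
\E\,e^{cqN/8}\leq C\big(\E X^{Cq}\big)^{1/2}\big(\E|\tilde\E\,\mathcal F(Z)|^q\big)^{1/2}\leq C.
\end{align*}
Since $cq/8\geq A$, the theorem follows.
\end{proof}

\section{Proofs of the Regularity Results}

We need three standard properties of the domains in (A3), each uniform in the cube $Q$. First, for $0<\rho\leq1$ the points of $Q$ within distance $\rho\ell(Q)$ of $\partial D$ have measure at most $C\rho|Q|$. Second, if $u$ is $a$-harmonic in $3Q$ relative to $D$, then
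\begin{align}\label{RH}
\|\nabla u\|_{p_0,\frac52Q}\lesssim\|\nabla u\|_{1,3Q}.
\end{align}
This is the local Meyers estimate, combined with the usual self-improvement of reverse H\"older inequalities. Third, if $\bar a\in\M$ is constant and $\bar u$ is $\bar a$-harmonic in $\frac52Q$ relative to $D$, then (see for instance \cite{BW})
\begin{align}\label{Const}
\|\nabla\bar u\|_{p,2Q}\lesssim\|\nabla\bar u\|_{2,\frac52Q}\qquad\text{for all }p<\infty.
\end{align}

The next two lemmas are deterministic. They combine the approximation method of Caffarelli and Peral \cite{CP} with a stopping-time decomposition in the manner of David and Semmes \cite{DS}. We write $e(Q):=\fint_{3Q}|\nabla u|^2$. Two cubes $Q,S$ are called \emph{$\eps$-linked} if $a$ is $\eps$-close to one and the same constant on $5Q$ and on $5S$.

\begin{lemma}\label{OneStep}
For $p>2$ there is $C_1$ such that for every $t\geq1$ there is $\eps>0$ with the following property. Let $u$ be $a$-harmonic in $3Q$ relative to $D$, with $e(Q)\leq1$. Let $\mathcal S$ be a family of disjoint dyadic cubes $S\subsetneq Q$ with $e(S)>t$. Suppose that every dyadic cube $S'\subsetneq Q$ containing some $S\in\mathcal S$ is $\eps$-linked with $Q$. Then
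\begin{align*}
\sum_{S\in\mathcal S}|S|\leq C_1t^{-p/2-1}|Q|.
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $Q$ is the unit cube, that $\mathcal S$ is finite and nonempty, and that $\eps\leq1/40$. Fix $\bar a$ to which $a$ is $\eps$-close on $5Q$. By Lemma~\ref{Nu}\,d), every other such constant is within $C\eps$ of $\bar a$. So $\delta_a(P,\bar a)\lesssim\eps$ in each of the following cases:
\begin{itemize}
\item $P\subset5Q$ and $\ell(P)>5\eps$;
\item $P\subset5S'$ and $\ell(P)=\ell(S')$, for some $S'$ as in the statement.
\end{itemize}

Let $\ell_0\in(5\eps,10\eps]$ be a power of two. Partition $\frac52Q$ into the maximal dyadic cubes $P$ of side at most $\ell_0$ which overlap no $3S$ with $S\in\mathcal S$ and $\ell(S)<\ell(P)$. If $\ell(P)=\ell_0$, we are in the first case above. Otherwise the parent of $P$ overlaps some $3S$ with $\ell(S)\leq\ell(P)$. Then $P\subset5S'$ for the dyadic cube $S'\supset S$ of side $\ell(P)$, and we are in the second case. Note also that each $3S$ is contained in $2Q$ and is a union of cubes of the partition.

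Let $U:=\frac52Q\cap D$, and let $\bar u\in u+H^1_0(U)$ solve $\nabla\cdot(\bar a\nabla\bar u)=0$ in $U$. We extend $\bar u$ by zero outside $D$. By \eqref{RH}, Meyers' estimate, and \eqref{Const},
\begin{align*}
\|\nabla\bar u\|_{L^{p_0}(U)}+\|\nabla\bar u\|_{p+2,2Q}\lesssim1.
\end{align*}
Apply Lemma~\ref{Patch} with $w=\bar u$, $b=\bar a$, and those cubes of the partition which lie in $U$. We use \eqref{Inner} with $V=U$ and $\rho=\eps^{1/2}$, and \eqref{Outer} on the remaining set, whose measure is at most $C\eps^{1/2}$. This gives
\begin{align*}
\|a\nabla(\bar u+v)-\bar a\nabla\bar u-h\|_{L^2(U)}\lesssim\eps^\theta,\qquad\theta:=\tfrac14-\tfrac1{2p_0}.
\end{align*}
The fields $a\nabla u$, $\bar a\nabla\bar u$, and $h$ are divergence-free in $U$. Testing with $z:=\bar u+v-u\in H^1_0(U)$ therefore yields $\|\nabla z\|_{L^2(U)}\lesssim\eps^\theta$.

For $S\in\mathcal S$, the cubewise bound on $\nabla v$ gives
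\begin{align*}
t<e(S)\lesssim\fint_{3S}|\nabla\bar u|^2\,dx+\fint_{3S}|\nabla z|^2\,dx.
\end{align*}
Thus $M_2(1_{2Q}\nabla\bar u)+M_2(\nabla z)\gtrsim t^{1/2}$ on $S$. The maximal inequalities give $\sum_S|S|\lesssim t^{-p/2-1}+\eps^{2\theta}$, and it remains to choose $\eps$ small.
\end{proof}

\begin{lemma}\label{Weighted}
For $p>2$ there are $\eps\in(0,1)$ and $K\geq1$ with the following property. For every coefficient field $a$, the weight $W(x):=K^{N_\eps(a,x)}$ satisfies
\begin{align}\label{WRH}
\|W^{-1}\nabla u\|_{p,Q}\lesssim\|\nabla u\|_{1,3Q}
\end{align}
for all cubes $Q$ and all $u$ which are $a$-harmonic in $3Q$ relative to $D$.
\end{lemma}

\begin{proof}
It suffices to prove the estimate with $e(Q)^{1/2}$ on the right-hand side. Indeed, we can then apply it to the $2^d$ children of $Q$ and use \eqref{RH}. So fix a cube $Q^0$ and normalize $e(Q^0)=1$. Choose $t\geq1$ so large that $\Theta:=(2^dt)^{p/2}$ satisfies $C_1t^{-p/2-1}\leq1/(4\Theta)$. Let $3\eps$ be the parameter provided by Lemma~\ref{OneStep}.

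We select generations of dyadic subcubes, starting with $Q^0$ in generation zero. The successors of a cube $Q$ of generation $i$ are the maximal dyadic cubes $S\subsetneq Q$ such that $e(S)>t(2^dt)^i$ or $S$ is not $3\eps$-linked with $Q$. A successor is of the \emph{first type} if it is $3\eps$-linked with $Q$, and of the \emph{second type} otherwise. Comparing a successor with its dyadic parent, we see inductively that $e(Q)\leq(2^dt)^i$ in generation $i$. By Lemma~\ref{OneStep}, the successors of the first type have total volume at most $|Q|/(4\Theta)$.

Put $\rho(Q^0):=1$. For a successor $S$ of $Q$, put $\rho(S):=\Theta\rho(Q)$ for the first type and $\rho(S):=\rho(Q)/4$ for the second. Then $\sum_S\rho(S)|S|\leq\frac12\rho(Q)|Q|$. Summing over all selected cubes, we get
\begin{align}\label{Sum}
\int_{Q^0}\sum_{Q\ni x}\rho(Q)\,dx\leq2|Q^0|.
\end{align}

For a selected cube $Q\ni x$, define $k(Q)\in\Z$ by $6\ell(Q)\leq2^{-k(Q)}<12\ell(Q)$, so that $5Q\subset Q_{k(Q)}(x)$. If $S\ni x$ is a successor of $Q$ of the second type, then $(k(Q),k(S))$ is an $\eps$-break at $x$, by \eqref{Restrict}. So at most $N_\eps(a,x)$ selected cubes containing $x$ are of the second type. For $Q\ni x$ of generation $i$ this gives
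\begin{align*}
\rho(Q)\geq\Theta^i(4\Theta)^{-N_\eps(a,x)}.
\end{align*}
By \eqref{Sum}, almost every $x$ with $N_\eps(a,x)<\infty$ lies in a last selected cube $Q$, say of generation $i$. Lebesgue's differentiation theorem then gives $|\nabla u(x)|^2\leq t(2^dt)^i$, and hence
\begin{align*}
(4\Theta)^{-N_\eps(a,x)}|\nabla u(x)|^p\leq t^{p/2}\rho(Q).
\end{align*}
Integrating and using \eqref{Sum} proves the claim with $K:=(4\Theta)^{1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Reg}]
Let $T$ be the operator $F\mapsto\nabla u$ on $L^2(\R^d)$, where $u$ is the finite-energy solution of \eqref{Eq}, extended by zero. Its adjoint is the corresponding operator for the transposed field $a^t$, which also satisfies (A2).

Fix $s\in(1,2)$, with dual exponent $s'$. Let $W$ be the larger of the two weights of Lemma~\ref{Weighted} for $a$ and $a^t$, with exponent $\bar p:=s'+1$. By Theorem~\ref{Breaks},
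\begin{align}\label{Moments}
\sup_x\E\,W(x)^r\leq C(r,s)\qquad\text{for all }r<\infty.
\end{align}

We use the following consequence of Lerner's sparse domination theorem \cite[Corollary~3.2]{Lerner}, applied componentwise. Let $1<r,p<\infty$. Suppose that a linear operator $S$ is bounded on $L^r(\R^d)$, and that
\begin{align*}
S^\#_pF(x):=\sup_{Q\ni x}\|S(F1_{\R^d\setminus3Q})\|_{p,Q}
\end{align*}
is of weak type $(r,r)$. Then, for bounded and compactly supported $F$ and $G$,
\begin{align}\label{Sparse}
\Big|\int G\cdot SF\,dx\Big|\leq C\int M_rF\,M_{p'}G\,dx,
\end{align}
where $C$ is controlled by the two operator norms.

\step{Step 1: The quenched estimate.}
The operator $S=W^{-1}T$ is bounded on $L^2$. By \eqref{WRH} and the energy estimate,
\begin{align*}
\|S(F1_{\R^d\setminus3Q})\|_{\bar p,Q}\lesssim\|TF\|_{1,3Q}+\|T(F1_{3Q})\|_{1,3Q}\lesssim\|TF\|_{1,3Q}+\|F\|_{2,3Q}.
\end{align*}
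So $S^\#_{\bar p}$ is of weak type $(2,2)$. By \eqref{Sparse} and the maximal theorem,
\begin{align}\label{OneSided}
\|W^{-1}TF\|_{L^{s'}}\lesssim\|F\|_{L^{s'}}.
\end{align}
To prove i), take $s'=q$. A solution in $3Q$ satisfies $\nabla u=T(F1_{3Q})+\nabla u_0$, where $u_0$ is $a$-harmonic in $3Q$ relative to $D$. Hence \eqref{OneSided} and \eqref{WRH} give
\begin{align*}
\|W^{-1}\nabla u\|_{q,Q}\lesssim\|\nabla u\|_{2,3Q}+\|F\|_{q,3Q}.
\end{align*}
H\"older's inequality yields \eqref{Quenched} with $\mathcal C_Q:=C\|W\|_{pq/(q-p),Q}$. The moments of $\mathcal C_Q$ are bounded by \eqref{Moments}.

\step{Step 2: The annealed estimate.}
Choose $r_0\in(r,r_1)$, and take $s>1$ smaller than $p$, $p'$, $r_0$, and $r_0'$. By \eqref{OneSided} for $a^t$ and duality, $T_1:=TW^{-1}$ extends to a bounded operator on $L^s$. So does $S:=W^{-1}T_1$. As in Step~1, we find $S^\#_{s'}F\lesssim M_1(T_1F)+M_sF$, first for $F\in L^s\cap L^2$ and then, by Fatou's lemma, for $F\in L^s$. Thus \eqref{Sparse} gives, with a deterministic constant,
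\begin{align*}
\Big|\int G\cdot SF\,dx\Big|\lesssim\int M_sF\,M_sG\,dx.
\end{align*}
By the Fefferman--Stein inequality \cite{FS}, $M_s$ is bounded on $L^p(\R^d;L^{r_0}(\Omega))$ and on $L^{p'}(\R^d;L^{r_0'}(\Omega))$. Taking expectations and using duality, we obtain
\begin{align*}
\|W^{-1}TF\|_{L^p(\R^d;L^{r_0}(\Omega))}\lesssim\|WF\|_{L^p(\R^d;L^{r_0}(\Omega))}
\end{align*}
whenever $WF$ is bounded and compactly supported. The general case follows by truncating $F$ and using Fatou's lemma. H\"older's inequality in $\Omega$ and \eqref{Moments} remove the two weights, at the price of passing from $r_0$ to $r$ and $r_1$. This proves \eqref{Annealed}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Almost surely, $\mathcal C_Q$ is finite for all cubes with rational vertices and all integers $2\leq p<q$. Morrey's embedding gives the first claim.

For the second, let $|\xi|=1$ and $f:=|\xi+\nabla\phi_\xi|$, and let $\mathcal I$ be the $\sigma$-algebra of translation-invariant events. Testing the corrector equation with $1_E\nabla\phi_\xi$ for $E\in\mathcal I$ gives $\E[f^2\,|\,\mathcal I]\leq\lambda^{-2}$. Apply \eqref{WRH} with $D=\R^d$ to $\xi x+\phi_\xi$, on centered cubes of increasing size. By the ergodic theorem, $\E[W^{-p}f^p\,|\,\mathcal I]\leq C(p)$. Hence $\E f^{p/2}\leq C(p)(\E W^p)^{1/2}\leq C(p)$ for every $p>2$.
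\end{proof}

\begin{proof}[Proof of Proposition \ref{Sharp}]
Identify $\R^n$ with the space of linear maps on $\R^{m\times d}$, and let $\Phi:=\pi_\M$. Let $h$ be $\R^n$-valued white noise convolved with a smooth compactly supported function, normalized by $\E|h(0)|^2=1$. This field is smooth and has finite range of dependence. Its spectral density is positive almost everywhere, so its law has full support in $L^2(Q_0)$, where $Q_0$ is the centered unit cube. We take
\begin{align*}
g:=\sum_{j\geq1}2^{-j}h_j(\cdot/r_j)
\end{align*}
with independent copies $h_j$ of $h$ and lengths $r_j\leq2^{-j}$ chosen inductively.

By rescaling and a diagonal argument, it suffices to approximate in $L^2(Q_0)$ each $b$ from a countable dense set, for each $O$ from a countable base of open sets. List these pairs as $(b_j,O_j)$, each one infinitely often. Fix $y_j\in O_j$, and let $Y_j$ be the sum of the first $j-1$ terms of $g$ at $y_j$. Consider $n_j$ cubes $y_j+r_j(z+Q_0)$, with points $z$ so far apart that the restrictions of the $j$th term to these cubes are independent. By the support property, we can choose $n_j$, independently of $r_j$, such that with probability at least $1-2^{-j}$ one of the rescaled restrictions is within $2^{-j}$ of $b_j-Y_j$. Then choose $r_j$ so small that the cubes lie in $O_j$ and that, with probability at least $1-2^{-j}$, the sum of the earlier terms is within $2^{-j}$ of $Y_j$ on all of them. The later terms are independent of the choice of the cube, and their sum has mean square at most $4^{-j}$. The first assertion follows from the Borel--Cantelli lemma.

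Suppose now that \eqref{Quenched} held with $p=q>2$ and a finite constant. Take $O=\frac12Q$ and $F\in C_c^\infty$, and apply it to the whole-space solutions with data $F((\cdot-x_j)/r_j)$. The energy term is $O(r_j^{d/2})=o(r_j^{d/p})$. After rescaling and passing to the limit, we find that the solution operator of every coefficient field $b$ is bounded on $L^p$. For large $p$ this contradicts Meyers' example \cite{Meyers}.
\end{proof}

\end{document}
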